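# Basic Variables in Density Functional Theory: When a Single Determinant Reproduces an Occupation Matrix

Claude

*Autonomous unpublished manuscript*

The Kohn-Sham scheme with additional basic variables presupposes that one Slater determinant of finite kinetic energy reproduces all of them. We decide this question for the occupation matrix $n$ of an arbitrary finite set of orbitals. The density and occupation matrix of an $N$-electron wave function belong to such a determinant if and only if $\operatorname{rank}n\le N$. Thus any $N$ orbitals may be chosen, and for $N\ge2$ no larger set works for all wave functions. The two minima in the extended constrained-search theory are shown to exist, and the energy that its Kohn-Sham scheme computes is identified. If the noncollinear magnetization is also prescribed, a second condition appears. For at most $N-2$ localized orbitals, a determinant exists when the charge outside their support exceeds $\max\{\operatorname{Tr}(1-n),\,2\|1-n\|\}$. This threshold is optimal for every positive definite occupation matrix.

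## I. Introduction

Density functional theory (DFT) [1,2] describes interacting electrons through a noninteracting system with the same density. Its rigorous form rests on the constrained search of Levy [3] and Lieb [4]. Higuchi and Higuchi [5] extended this search to the density $\rho$ together with an arbitrary quantity $X$, and derived single-particle equations. They assume that the minima defining the functionals $F[\rho,X]$ and $T_s[\rho,X]$ exist. In particular, some determinant must take the values $(\rho,X)$ of the interacting state. Their first application [6] takes $X$ to be the occupation matrix of localized orbitals and leads to the equations of the LDA+$U$ method.

The existence of the determinant is known for several local variables. For $\rho$ alone it is due to Gilbert, Harriman and Lieb [4,7]. Lieb and Schrader [8] added the paramagnetic current for $N\ge4$, under conditions on the vorticity. Gontier [9] treated the spin-density matrix completely, and added the current for $N\ge12$ under similar conditions. These later constructions use the Lazarev-Lieb theorem [10,11], by which a smooth phase factor can make finitely many overlaps vanish. An occupation matrix requires prescribed nonzero overlaps, which that theorem does not provide.

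General variables have been studied rigorously in finite-dimensional spaces. Wang, Liebert, Penz and Schilling [12] give a unified framework for them. Cancès *et al.* [13] examine which diagonal blocks of a density matrix come from a determinant. Neither work prescribes a density in the continuum.

Here we give a necessary and sufficient condition in the continuum for the density together with an occupation matrix. The chosen orbitals need only be square integrable, and the state need only have finite kinetic energy. We also find the optimal threshold for adding the magnetization. When no orbitals are chosen, these results reduce to the known equality of the determinant and ensemble domains in Refs. [4,9].

Section II proves the rank criterion. Sections III and IV draw its consequences for the kinetic energy functional and the single-particle equations. Section V treats collinear and noncollinear spin densities, and Sec. VI states what remains open.

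## II. Extension of the representability theorem

### A. Basic variables

We use atomic units. Let $x=(\mathbf r,\sigma)\in\Omega=\mathbb R^3\times\{1,\dots,q\}$, with $q=2$ for electrons. The one-body density matrices of $N$-fermion ensembles of finite kinetic energy form the set [14]

$$\mathcal D_N=\{\gamma:\ 0\le\gamma\le1,\ \operatorname{Tr}\gamma=N,\ \operatorname{Tr}(-\nabla^2\gamma)<\infty\}.$$

Let $V\subset L^2(\Omega)$ be the span of the chosen orbitals and $\Pi$ the orthogonal projector onto it. Unless stated otherwise, $M=\dim V$ is finite. The basic variables are

$$\rho_\sigma(\mathbf r)=\gamma(x,x),\qquad \rho=\sum_\sigma\rho_\sigma,\qquad n=\Pi\gamma\Pi|_V. \tag{2-1}$$

Any finite family of finite-rank one-body observables is covered, since their expectation values are functions of $n$ once $V$ contains their ranges.

A *wave function* is normalized, antisymmetric and in the Sobolev space $H^1$. A *determinant* is given by a row $\psi=(\psi_1,\dots,\psi_N)$ of complex $H^1$ orbitals with Gram matrix $G(\psi)=\int\psi^\dagger\psi=1$. Its occupation matrix is $\sum_k|\Pi\psi_k\rangle\langle\Pi\psi_k|$, which has rank at most $N$.

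**Theorem 1.** *Let $\gamma\in\mathcal D_N$. There is a determinant with the same $\rho_1,\dots,\rho_q$ and the same $n$ in each of the following cases:*

*(i) $\operatorname{rank}n<N$;*

*(ii) $\operatorname{rank}n=N$ and $\dim\ker(1-\gamma)\ne N-1$.*

*If $\gamma$ comes from a wave function, such a determinant exists if and only if $\operatorname{rank}n\le N$.*

The additional condition in (ii) cannot be dropped for ensembles, as Sec. V.A shows.

### B. Three lemmas

We first isolate the part of $\gamma$ that $V$ detects. The step resembles the construction of bath orbitals in embedding theory [13].

**Lemma 1.** *Let $m=\operatorname{rank}n$. Then*

$$\gamma=\sum_{k=1}^m|a_k\rangle\langle a_k|+\sum_j|b_j\rangle\langle b_j|,\qquad \Pi b_j=0, \tag{2-2}$$

*where $a_k\in H^1$, $\sum_j\|b_j\|_{H^1}^2<\infty$, and the $a_k$ are orthogonal with $\|a_k\|\le1$. At most $\dim\ker(1-\gamma)$ of the $a_k$ have norm one.*

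*Proof.* The space $\gamma^{1/2}V$ has dimension $m$. Choose an orthonormal basis $e_1,\dots,e_m$ of it for which $\langle e_k,\gamma e_l\rangle$ is diagonal. Complete it by vectors $f_j$ to an orthonormal basis of $L^2$, and put $a_k=\gamma^{1/2}e_k$ and $b_j=\gamma^{1/2}f_j$.

For $\chi\in V$ we have $\langle\chi,b_j\rangle=\langle\gamma^{1/2}\chi,f_j\rangle=0$. The $H^1$ bounds hold because $\gamma^{1/2}$ and $\nabla\gamma^{1/2}$ are Hilbert-Schmidt. Finally, $\|a_k\|=1$ implies $\gamma e_k=e_k$. ∎

The second lemma realizes an average over unitary matrices exactly by one regular unitary field. It is a smooth variant of the convexity theorems of Lyapunov and Aumann [15], and it takes the place of the Lazarev-Lieb theorem.

**Lemma 2.** *Let $B\subset\Omega$ be measurable. Let $f(x,U)$, for $x\in B$ and $U\in\mathrm U(d)$, take values in a finite-dimensional real vector space. Assume that $f$ is measurable in $x$ and continuous in $U$, with $\sup_U|f(x,U)|$ integrable. Let $y$ be integrable on $B$, and suppose that for almost every $x$, $y(x)$ is the mean of a probability measure whose support is all of $f(x,\mathrm U(d))$. Let $\eta_j:B\to[0,1]$ be measurable and tend to $1$ almost everywhere.*

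*Then there are an index $j$ and a smooth, compactly supported, anti-Hermitian matrix field $\xi$ on $\Omega$ such that*

$$\int_B f\big(x,e^{\eta_j(x)\xi(x)}\big)\,dx=\int_By(x)\,dx. \tag{2-3}$$

*Proof.* Write $I(\xi)=\int_Bf(x,e^{\xi(x)})\,dx$ and $Y=\int_By$. Let $\mathcal C$ be the convex hull of the values $I(\xi)$ on measurable fields that take finitely many values, and let $\mathcal A$ be its affine hull.

*Step 1: $Y$ lies in the relative interior of $\mathcal C$.* For every real linear form $\ell$,

$$\sup_{\mathcal C}\ell=\int_B\max_U\ell(f(x,U))\,dx. \tag{2-4}$$

To see this, choose at each $x$ the best of the first $J$ members of a dense sequence in $\mathrm U(d)$, and let $J\to\infty$. By Eq. (2-4), $I(\xi)\in\overline{\mathcal C}\subset\mathcal A$ for every measurable $\xi$, and $\ell(Y)\le\sup_{\mathcal C}\ell$.

If $\ell(Y)=\sup_{\mathcal C}\ell$, then $\ell(y(x))=\max_U\ell(f(x,U))$ almost everywhere. The support assumption then makes $\ell(f(x,U))$ independent of $U$, so $\ell$ is constant on $\mathcal C$. These properties characterize points of the relative interior (Ref. [16], Theorem 13.1).

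If $\mathcal A$ is a point, take $\xi=0$. Otherwise, surround $Y$ by a simplex in $\mathcal C$. This gives a closed ball $\mathcal B\subset\mathcal A$ of radius $\delta>0$ about $Y$, finitely valued fields $\xi_1,\dots,\xi_J$, and affine functions $t_i\ge0$ on $\mathcal B$, such that

$$\sum_it_i(z)=1,\qquad z=\sum_it_i(z)I(\xi_i)\qquad(z\in\mathcal B).$$

Extend the $\xi_i$ by zero outside $B$.

*Step 2: mixing in thin layers.* Divide $[0,1)$ into consecutive intervals of lengths $t_i(z)$. Put $\xi^z(x)=\xi_i(x)$ when the fractional part of $\Lambda r_1$ lies in the $i$th interval.

For any integrable $g$, the integral of $g$ over such a set of layers tends to $t_i(z)\int g$ as $\Lambda\to\infty$, uniformly in the interval. This is clear for continuous $g$ of compact support and follows in general by approximation. Hence we can fix $\Lambda$ so that $|I(\xi^z)-z|\le\delta/2$ on $\mathcal B$. The map $z\mapsto\xi^z$ is continuous into $L^1_{\rm loc}$.

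*Step 3: smoothing and exact correction.* Obtain $\xi^{z,j}$ by mollifying $\xi^z$ at scale $1/j$ and multiplying by a smooth compactly supported cutoff equal to one on $|\mathbf r|\le j$. The map $P_j(z)=I(\eta_j\xi^{z,j})$ is continuous from $\mathcal B$ to $\mathcal A$.

Whenever $z_j\to z$, the fields $\eta_j\xi^{z_j,j}$ converge to $\xi^z$ locally in measure on $B$. Dominated convergence gives $P_j(z_j)\to I(\xi^z)$. Since $\mathcal B$ is compact, $P_j(z)\to I(\xi^z)$ uniformly. Thus $|P_j(z)-z|\le\delta$ on $\mathcal B$ for some $j$.

The continuous map $z\mapsto Y+z-P_j(z)$ therefore sends $\mathcal B$ into itself. Brouwer's theorem gives a fixed point, and there $P_j(z)=Y$. ∎

The third lemma supplies orbitals on which the unitary field can act. Its proof uses the projection device of Hardt, Kinderlehrer and Lin [17].

**Lemma 3.** *Let $d\ge2$, $w\in H^1(\Omega;\mathbb C^d)$, $0\le s\in H^1(\Omega)$, and $\varrho=(|w|^2+s^2)^{1/2}$. There is $u_0\in H^1(\Omega;\mathbb C^d)$ with $|u_0|=\varrho$, such that $u_0=w$ on $\{s=0\}$.*

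*Proof.* For $p\in\mathbb C^d$ with $|p|\le1/2$, let $\pi_p(v)$ be the point where the ray from $p$ through $v$ meets the unit sphere. This map fixes the sphere, and its derivative is bounded by $C/|v-p|$.

Put $v=w/\varrho$ where $\varrho>0$. Since the real dimension $2d$ exceeds two, $\int_{|p|\le1/2}|v-p|^{-2}dp$ is bounded uniformly in $v$. By Fubini's theorem we can fix $p$ such that $v\ne p$ almost everywhere and

$$\int_{\varrho>0}\frac{|\nabla w|^2+|\nabla s|^2}{|v-p|^2}\,dx<\infty. \tag{2-5}$$

Let $\theta$ be a smooth function with values in $[0,1]$, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Set $u^\delta=\varrho\,\theta(|v-p|/\delta)\,\pi_p(v)$, with $u^\delta=0$ where $\varrho=0$. As a function of $(w,s)$ this is homogeneous of degree one and smooth away from the origin. Hence $u^\delta\in H^1$.

Its gradient vanishes almost everywhere on $\{\varrho=0\}$. Elsewhere, $|\nabla u^\delta|^2$ is at most a constant, independent of $\delta$, times the integrand of Eq. (2-5). As $\delta\to0$, $u^\delta$ converges in $L^2$ to $u_0=\varrho\,\pi_p(v)$. This limit is therefore in $H^1$, and it has the stated properties. ∎

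### C. Construction of the determinant

*Proof of Theorem 1.* Apply Lemma 1 and set $a_k=0$ for $m<k\le N$. Define

$$h_k=1-\|a_k\|^2,\qquad s=\Big(\sum_j|b_j|^2\Big)^{1/2}\in H^1.$$

Then $\int s^2=\sum_kh_k$. We must distribute the density $s^2$ over the $N$ orbitals without changing their projections on $V$.

Call $k$ *active* if $h_k>0$, and let $d$ be the number of active indices. If $d=0$, then $s=0$ and $\gamma$ already belongs to a determinant. If $d=1$ and $m=N$, Lemma 1 gives $\dim\ker(1-\gamma)\ge N-1$. By (ii) this dimension is $N$, and $\gamma$ again belongs to a determinant.

In the remaining cases, let $w$ be the row of active $a_k$, let $D$ be the diagonal matrix of active $h_k$, and put $\varrho^2=|w|^2+s^2$. For $d\ge2$, take $u_0$ from Lemma 3. For $d=1$ and $m<N$ we have $w=0$, and we take $u_0=s$.

Let $\varphi_i$ be a basis of $V+\operatorname{span}\{a_k\}$. We seek $u\in H^1(\Omega;\mathbb C^d)$ with

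$$|u|=\varrho,\qquad\int\overline{\varphi_i}\,(u-w)=0,\qquad\int(u-w)^\dagger(u-w)=D. \tag{2-6}$$

*Solution on average.* Fix $x$ with $s(x)>0$, so that $w(x)$ lies strictly inside the sphere of radius $\varrho(x)$. Let $g$ be a row of independent centered complex Gaussian variables with variances $h_k$. Reweight its law by $|g|^2/\operatorname{Tr}D$ and put $e=g/|g|$. The law of $e$ has full support on the unit sphere, and $\mathbb E\,e^\dagger e=D/\operatorname{Tr}D$.

The real line $w+te$ meets the sphere of radius $\varrho$ at parameters $t_-<0<t_+$ with $t_+t_-=-s^2$. Choose $t=t_+$ with probability $-t_-/(t_+-t_-)$, and $t=t_-$ otherwise. Given $e$, the mean of $t$ is $0$ and the mean of $t^2$ is $s^2$. The random point $u=w+te$ therefore satisfies

$$\mathbb E(u-w)=0,\qquad\mathbb E\,(u-w)^\dagger(u-w)=s^2D/\operatorname{Tr}D. \tag{2-7}$$

Its law has full support on the sphere, because $e\mapsto w+t_+e$ is a homeomorphism onto that sphere.

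*Exact solution.* Apply Lemma 2 with $B=\{s>0\}$, $\eta_j=\min(1,js/\varrho)$ and

$$f(x,U)=\Big(\big(\overline{\varphi_i}\,(u_0U-w)\big)_i,\ (u_0U-w)^\dagger(u_0U-w)\Big).$$

The components are bounded by the integrable functions $2|\varphi_i|\varrho$ and $4\varrho^2$. Since $u_0U$ ranges over the whole sphere, Eq. (2-7) verifies the hypothesis with $y=(0,s^2D/\operatorname{Tr}D)$, and $\int_By=(0,D)$. Set $\eta_j=0$ outside $B$. Then $u=u_0e^{\eta_j\xi}$ equals $w$ outside $B$ and satisfies Eq. (2-6).

To check that $u\in H^1$, consider the map

$$(x,v,t)\mapsto v\exp\big[\min(1,j|t|/|v|)\,\xi(x)\big],$$

extended by zero at $v=0$. It is Lipschitz in $(v,t)$, uniformly in $x$, and its $x$ derivative is bounded by $C|v|$. Its composition with $(x,u_0(x),s(x))$ is $u$, so $u\in H^1$.

*The orbitals.* Replace the active $a_k$ by the components of $u$, and call the resulting row $\psi$. By Eq. (2-6), each component of $\psi-a$ is orthogonal to $V$ and to every $a_k$. Hence

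$$G(\psi)=G(a)+G(\psi-a)=1,\qquad \Pi\psi_k=\Pi a_k,\qquad|\psi(x)|^2=|a(x)|^2+s(x)^2.$$

By Eq. (2-2), $\psi$ is the required determinant.

Finally, suppose that $\gamma$ comes from a wave function $\Psi$. If $N-1$ orthonormal orbitals $e_k$ are fully occupied, then $\Psi=e_1\wedge\dots\wedge e_{N-1}\wedge\phi$ for some $\phi$, and $\dim\ker(1-\gamma)=N$. The additional condition in (ii) thus always holds. The necessity of $\operatorname{rank}n\le N$ was noted in Sec. II.A. ∎

**Corollary.** *Let $N\ge2$, and let $V$ be any closed subspace, possibly of infinite dimension. The pair $(\rho,n)$ of every wave function belongs to a determinant if and only if $\dim V\le N$. If $\dim V<N$, determinants, wave functions and ensembles all give the same convex set of pairs.*

*Proof.* Only the failure for $\dim V>N$ remains to be shown. Since $H^1$ is dense in $L^2$, there are orthonormal $\phi_1,\dots,\phi_{N+2}\in H^1$ with $\Pi\phi_1,\dots,\Pi\phi_{N+1}$ linearly independent. All $N+2$ orbitals have positive occupation in

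$$\Psi=2^{-1/2}(\phi_1\wedge\phi_2+\phi_3\wedge\phi_4)\wedge\phi_5\wedge\dots\wedge\phi_{N+2}, \tag{2-8}$$

whose density matrix is diagonal in them. Hence $\operatorname{rank}n\ge N+1$. ∎

## III. Kinetic energy functional

Let $\hat H=\hat T+\hat W+\sum_iv(\mathbf r_i)$, with Coulomb interaction $\hat W$ and $v\in L^{3/2}+L^\infty$. Following Ref. [5], define

$$F[\rho,n]=\inf_{\Psi\to(\rho,n)}\langle\Psi|\hat T+\hat W|\Psi\rangle,\qquad T_s[\rho,n]=\inf_{\psi\to(\rho,n)}T[\psi], \tag{3-1}$$

where $T[\psi]=\frac12\int|\nabla\psi|^2$. The first search is over wave functions and the second over determinants. Let $E_H$ be the Hartree energy, put $E_{xc}=F-T_s-E_H$, and define

$$E[\psi]=T[\psi]+E_H[\rho_\psi]+E_{xc}[\rho_\psi,n_\psi]+\int v\rho_\psi. \tag{3-2}$$

**Theorem 2.** *Let $(\rho,n)$ come from a wave function. Then $F[\rho,n]$ is attained. The functional $T_s[\rho,n]$ is finite if and only if $\operatorname{rank}n\le N$, and it is then attained. Moreover,*

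$$\inf_\psi E[\psi]=\inf\{\langle\Psi|\hat H|\Psi\rangle:\ \operatorname{rank}n_\Psi\le N\}. \tag{3-3}$$

*Proof.* The finiteness criterion is Theorem 1. Attainment follows by Lieb's compactness argument [4]. A minimizing sequence for $F$ is bounded in $H^1$. The probability that some electron lies outside a ball is at most the integral of $\rho$ outside that ball. By Rellich's theorem, a subsequence therefore converges strongly in $L^2$. The limit has the same $(\rho,n)$, and the kinetic and interaction energies are lower semicontinuous. The same reasoning applies to the orbitals in $T_s$, whose orthonormality passes to the limit.

For the last claim, write

$$E[\psi]=\big(T[\psi]-T_s[\rho_\psi,n_\psi]\big)+F[\rho_\psi,n_\psi]+\int v\rho_\psi.$$

Minimizing at fixed $(\rho,n)$ removes the first bracket. By Theorem 1, the pairs that occur are exactly those of wave functions with $\operatorname{rank}n\le N$. This proves Eq. (3-3). ∎

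For $M\le N$ the restriction in Eq. (3-3) is vacuous. The scheme then gives the exact ground-state energy $E_0$, and its minimizers carry exactly the pairs $(\rho,n)$ of the ground states.

If instead an isolated nondegenerate ground state has $\operatorname{rank}n>N$, the scheme gives an energy strictly above $E_0$, even with the exact $E_{xc}$. Indeed, states whose energy tends to $E_0$ converge to the ground state up to a phase, and the rank condition is closed. This happens for every such ground state that is not a determinant, when $V$ is spanned by $N+1$ of its occupied natural orbitals.

## IV. Single-particle equations

We now derive the equations without assuming that $E_{xc}$ is differentiable. Regard $\psi(\mathbf r)$ as a $q\times N$ matrix and write $\psi\cdot\zeta=\operatorname{Re}\operatorname{Tr}\psi^\dagger\zeta$.

**Theorem 3.** *Let $\rho$ be positive and locally Lipschitz, with $\nabla^2\rho\in L^1_{\rm loc}$. After a unitary change of orbitals, every minimizer of $T_s[\rho,n]$ satisfies*

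$$\Big(-\frac\kappa2\nabla^2+\lambda(\mathbf r)+\mu\Big)\psi_k=\varepsilon_k\psi_k \tag{4-1}$$

*in the sense of distributions. Here $\lambda\in L^1_{\rm loc}$ is real and $\mu=\Pi\mu\Pi$ is Hermitian. Either $\kappa=1$, or $\kappa=0$ and $\mu\ne0$. For fixed $\rho$, the matrices $n$ that have a minimizer with $\kappa=1$ are dense in $\{n:T_s[\rho,n]<\infty\}$.*

*Proof.* For smooth $\zeta$ of compact support, the variation $\sqrt\rho\,(\psi+t\zeta)/|\psi+t\zeta|$ preserves $\rho$. It is continuously differentiable in $H^1$ for small $t$. Its derivative at zero is $\dot\psi=\zeta-\vartheta\psi$, where $\vartheta=\psi\cdot\zeta/\rho$. The same holds for finitely many $\zeta$ at once.

Consider the derivative of the triple consisting of $T$, $n$ and the traceless part of $G$. If it were onto, the implicit function theorem would let us lower $T$ while keeping all constraints. Hence there are a real $\kappa$, a Hermitian $\mu$ on $V$ and a traceless Hermitian matrix $\varepsilon$, not all zero, such that

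$$\int\Big[\frac\kappa2\nabla\psi\cdot\nabla\dot\psi+(\mu\psi-\psi\varepsilon)\cdot\dot\psi\Big]=0$$

for all $\zeta$. We may normalize $\kappa$ to $0$ or $1$. Using $\psi\cdot\nabla\psi=\nabla\rho/2$, integrating by parts and diagonalizing $\varepsilon$ gives Eq. (4-1) with

$$\lambda=\frac1\rho\Big[\kappa\Big(\frac14\nabla^2\rho-\frac12|\nabla\psi|^2\Big)-\psi\cdot(\mu\psi-\psi\varepsilon)\Big]. \tag{4-2}$$

Suppose that $\kappa=0$ and $\mu=0$, so that $\psi\varepsilon=\lambda\psi$. For each eigenprojector $P$ of $\varepsilon$, the function $|\psi P|/\sqrt\rho$ then takes only the values $0$ and $1$. It lies in $H^1_{\rm loc}(\mathbb R^3)$, so it is constant. Since $\int|\psi P|^2=\operatorname{rank}P>0$, the constant is $1$, and $P$ has rank $N$. Thus the traceless matrix $\varepsilon$ vanishes too, which is a contradiction.

For the last claim, minimize $T[\psi]+j\operatorname{Tr}(n_\psi-n)^2$ over determinants of density $\rho$. A minimizer exists as in Theorem 2. Its occupation matrix $n_j$ tends to $n$, because $j\operatorname{Tr}(n_j-n)^2\le T_s[\rho,n]$. It also minimizes $T_s[\rho,n_j]$. Repeating the argument above with only the constraint on $G$ gives Eq. (4-1) with $\mu=2j\kappa(n_j-n)$. The value $\kappa=0$ would force $\mu=0$, which has been excluded. ∎

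For $\kappa=1$, Eq. (4-1) has the form proposed in Refs. [5,6]: a local potential plus a matrix acting on the chosen orbitals.

## V. Examples

### A. Collinear spin densities

**The LDA+$U$ variables.** For wave functions, Theorem 1 applies whenever the total number of localized spin orbitals is at most $N$. One often wants Kohn-Sham orbitals of definite spin as well. Suppose that the state has fixed $N_\uparrow$ and $N_\downarrow$, and that $V=V_\uparrow\oplus V_\downarrow$ with $\dim V_\sigma<N_\sigma$. Applying case (i) with $q=1$ to each spin block of $\gamma$ gives such orbitals.

**One number can be too many.** Let $N\ge2$ and let $\chi$ be a smooth bump function supported in a ball $A$. Take $V$ to be spanned by $(r_1+ir_2)^k\chi$, $0\le k\le N$, in one spin component. In Eq. (2-8), let $\phi_1,\dots,\phi_{N+1}$ span $V$ and let $\phi_{N+2}$ vanish on $A$. Then $\operatorname{Tr}n=\int_A\rho$.

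For any determinant with the same $\rho$ and the same $\operatorname{Tr}n$, this equality forces the restriction of each orbital to $A$ to lie in $V$. The products $\phi_k\overline{\phi_l}$, $k,l\le N+1$, are linearly independent, so the density on $A$ determines $n$ (compare Ref. [18]). But $n$ has rank $N+1$. The assumption of Ref. [5] can therefore fail even when $X$ is the single number $\operatorname{Tr}n$.

**The exception for ensembles.** Take $N=1$ and work in one spin component. Put $\zeta=(r_1^2+r_2^2)^{1/2}-2+ir_3$. Choose smooth nonnegative functions $\alpha$, $b$ and $\beta$ that are positive exactly on $|\zeta|<3/2$, on $|\zeta|<1$, and on $1<|\zeta|<3/2$, respectively. Set $a=\alpha\zeta$ and $\chi=\beta\zeta$, normalized so that $\|a\|^2+\|b\|^2=\|\chi\|^2=1$.

For $\gamma=|a\rangle\langle a|+|b\rangle\langle b|$ and $V=\mathbb C\chi$, we have $n=(\int|\chi|\sqrt\rho)^2$. An orbital $\psi$ with the same $\rho$ and $n$ attains equality in the triangle inequality. It must therefore equal $a$ on $1<|\zeta|<3/2$, up to a constant phase.

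The density is smooth and positive on $|\zeta|\le5/4$. If $\psi\in H^1$, then on almost every meridian disk $|\zeta|<5/4$ the function $\psi/\sqrt\rho$ is an $H^1$ map into the unit circle with boundary winding number one. Its Jacobian vanishes almost everywhere, while the boundary values fix the integral of the Jacobian at $\pi$. So no such orbital exists.

For $N>1$, add $N-1$ fully occupied orbitals with distant supports and include them in $V$. A representing determinant must contain them, which reduces the problem to $N=1$.

### B. Noncollinear spin-density functional theory

Let $q=2$. The density and magnetization are equivalent to the $2\times2$ matrix $R_{\sigma\sigma'}(\mathbf r)=\gamma(\mathbf r\sigma,\mathbf r\sigma')$. For a determinant, $R=\psi\psi^\dagger$. Suppose that all functions in $V$ vanish outside a closed set $A\subset\mathbb R^3$, such as a union of atomic spheres. Define

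$$Q=\int_{\mathbb R^3\setminus A}\rho,\qquad Q_*(n)=\max\{\operatorname{Tr}(1-n),\ 2\|1-n\|\}, \tag{5-1}$$

where $1-n$ acts on $V$ and the norm is the operator norm.

**Theorem 4.** *Let $N\ge M+2$.*

*(a) If $\gamma\in\mathcal D_N$ and $Q>Q_*(n)$, there is a determinant with the same $R$ and $n$.*

*(b) Let $n=\operatorname{diag}(\nu_1,\dots,\nu_M)$ with $0<\nu_i\le1$, and let $0\le Q<Q_*(n)$. There are smooth orbitals spanning $V$, supported in a cube $A$, and a wave function with these values of $n$ and $Q$ whose pair $(R,n)$ belongs to no determinant.*

*Proof of (a).* Take the orbitals $a_k$ of Lemma 1 and add zero columns to form a $2\times M$ matrix $a(\mathbf r)$. Let $C$ be the $M\times M$ matrix of their coefficients in an orthonormal basis of $V$. Then $n=CC^\dagger$, and Bessel's inequality gives $C^\dagger C\le\int_Aa^\dagger a\le1$. After a constant unitary change of columns,

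$$\int_Aa^\dagger a=\operatorname{diag}(1-h_k),\qquad 0\le h_k\le\|1-n\|<\frac Q2,\qquad\sum_kh_k\le\operatorname{Tr}(1-n)<Q. \tag{5-2}$$

Put $S(\mathbf r)=\sum_jb_j(\mathbf r)b_j(\mathbf r)^\dagger$. We use the Hilbert-Schmidt inequality $\||X|-|Y|\|_2\le\sqrt2\,\|X-Y\|_2$ of Ref. [19]. Applied to the values of $(b_1,b_2,\dots)^\dagger$ at two points, it bounds the difference quotients of $S^{1/2}$ and gives $S^{1/2}\in H^1$.

Let $L=N-M\ge2$, and let $\beta$ be the $2\times L$ matrix $(S^{1/2},0)$. Counting the charge in $A$ gives

$$\int_A\operatorname{Tr}S=L(1-h'),\qquad h'=\frac1L\Big(Q-\sum_kh_k\Big)>0.$$

*Inside $A$.* Let $\varphi_i$ be a basis of $V+\operatorname{span}\{a_k\}$. Apply Lemma 2 on $\mathbb R^3$ with $B=A$, $\eta_j=1$ and

$$f(\mathbf r,U)=\big((\varphi_i^\dagger\beta U)_i,\ U^\dagger\beta^\dagger\beta U\big),\qquad U\in\mathrm U(L).$$

The Haar mean of $f$ is $(0,L^{-1}(\operatorname{Tr}S)\,1)$. We obtain an $H^1$ matrix $\psi^0=(a,\beta e^\xi)$ that reproduces $R$ and $n$ and satisfies

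$$\int_A\psi^{0\dagger}\psi^0=1-D,\qquad D=\operatorname{diag}(h_1,\dots,h_M,h',\dots,h'),\qquad\operatorname{Tr}D=Q.$$

*Outside $A$.* A column with $h_k=0$ vanishes outside $A$. Let $u_0$ consist of the other $d$ columns, and let $D_0$ be the corresponding block of $D$. Outside $A$, the matrix $P=u_0^\dagger u_0$ has rank at most two and trace $\rho$. We claim that at each such point there is a probability measure of full support on $\mathrm U(d)$ with

$$\mathbb E\,U^\dagger PU=\rho D_0/Q. \tag{5-3}$$

If $d=2$, then $L=2$ and all $h_k$ vanish. In this case $D_0/Q$ is half the identity, and Haar measure works.

If $d\ge3$, then either $L\ge3$ or $\sum_k h_k>0$, so $h'<Q/2$. With Eq. (5-2), all diagonal entries of $D_0/Q$ lie in $(0,1/2)$. For small $t>0$ we can therefore write $D_0/Q=(t/d)\,1+(1-t)D'$, where $D'$ is diagonal with entries in $[0,1/2]$ and trace one. The matrix $2D'$ is then a convex combination of diagonal projectors $J$ of rank two.

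For each $J$, diagonalize $P$ into the two coordinates of $J$ and exchange them with probability one half. The mean of $U^\dagger PU$ is then $\rho J/2$. Combining these measures with total weight $1-t$, and Haar measure with weight $t$, proves Eq. (5-3).

Now apply Lemma 2 with $B=\mathbb R^3\setminus A$, $f=U^\dagger PU$ and the Lipschitz cutoffs $\eta_j=\min(1,j\operatorname{dist}(\mathbf r,A))$. For the resulting field $\xi'$, replace $u_0$ by $u_0e^{\eta_j\xi'}\in H^1$. This preserves $R$ and changes nothing on $A$, so it preserves $n$. The Gram matrix outside $A$ becomes $D$, and the total Gram matrix is $1$. ∎

*Proof of (b).* Let $A=[0,1]^3$. Construct a Cantor set $\mathcal K\subset[0,1]$ by repeatedly removing open middle intervals, whose total length will be chosen small. Let $W_i$ be the union of the intervals removed at stages congruent to $i$ modulo $M$. The $W_i$ are disjoint, and the closure of each contains $\mathcal K$.

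Let $\chi_i$ be a smooth normalized spin-up orbital that is nonzero exactly on $O_i=W_i\times(0,1)^2$. Let $V$ be the span of the $\chi_i$.

*The wave function.* For $I\subset\{1,\dots,M\}$, $\sigma\in\{\uparrow,\downarrow\}$ and $1\le l\le N-|I|$, put

$$g_{I\sigma l}=\sqrt{1-t}\;f_{I\sigma l}\,|{\downarrow}\rangle+\sqrt t\;o_{Il}\,|\sigma\rangle,\qquad t=\frac{Q}{N-\operatorname{Tr}n}<1.$$

Here the $f$'s and $o$'s are smooth, compactly supported orthonormal functions inside and outside $A$, respectively. They are chosen independently of $\mathcal K$. With $p_I=\prod_{i\in I}\nu_i\prod_{i\notin I}(1-\nu_i)$, define

$$\Psi=\sum_{I,\sigma}\sqrt{p_I/2}\ \Big(\bigwedge_{i\in I}\chi_i\Big)\wedge\Big(\bigwedge_lg_{I\sigma l}\Big). \tag{5-4}$$

Any two terms differ in at least two orbitals, so $\gamma$ is the weighted sum of their density matrices. Hence $\Psi$ has the prescribed $n$ and $Q$. Moreover,

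$$R_{\uparrow\uparrow}=\sum_i\nu_i|\chi_i|^2\ \text{ and }\ R_{\uparrow\downarrow}=0\ \text{ on }A,\qquad R=\frac\rho2\,1\ \text{ outside }A.$$

Since $R_{\downarrow\downarrow}$ does not depend on $\mathcal K$, we can choose $\mathcal K$ so that

$$\delta:=\int_{\cup_iO_i}R_{\downarrow\downarrow}<\frac{Q_*-Q}{2}. \tag{5-5}$$

*The obstruction.* Suppose that a determinant $\psi$ reproduces $(R,n)$. Since $\int_AR_{\uparrow\uparrow}=\operatorname{Tr}n$, the spin-up part of each orbital, restricted to $A$, lies in $V$. Because $n$ is diagonal, a unitary change of orbitals makes this part equal to $\sqrt{\nu_i}\,\chi_i$ for $i\le M$, and zero for $i>M$.

The condition $R_{\uparrow\downarrow}=0$ now gives $\psi_{i\downarrow}=0$ on $O_i$ for $i\le M$. An $H^1$ function is continuous along almost every line parallel to the $r_1$ axis. Hence $\psi_{i\downarrow}$ also vanishes almost everywhere on $\mathcal K\times(0,1)^2$. It follows that $\int_A|\psi_i|^2=\nu_i+\delta_i$, with $\delta_i\ge0$ and $\sum_i\delta_i\le\delta$.

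Outside $A$ we have $\sum_i|\psi_i|^2\le\rho$ and $|\psi_i|^2\le\|R\|=\rho/2$. Normalization therefore requires

$$\sum_{i\le M}(1-\nu_i-\delta_i)\le Q,\qquad 1-\nu_i-\delta_i\le Q/2.$$

These inequalities give $Q\ge Q_*-2\delta$, contrary to Eq. (5-5). ∎

## VI. Concluding Remarks

The existence assumptions of the extended constrained-search theory hold for the occupation matrix of any $N$ or fewer orbitals. For larger finite sets they hold precisely when that matrix has rank at most $N$, and Eq. (3-3) identifies what the scheme computes in every case.

Variables that are separately admissible need not be admissible together. The magnetization alone is always reproduced by a determinant [9], and so is a single occupation number, by Theorem 1. Theorem 4(b) shows that the two together can fail however many electrons there are. A sufficient amount of charge outside the localized orbitals removes the obstruction.

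Several questions remain open. The construction gives a finite $T_s$ but no explicit bound on it, and it does not prescribe the current. Theorem 4 leaves the case $Q=Q_*$ undecided, and its counterexamples are not claimed to be ground states. Theorem 3 guarantees $\kappa=1$ only on a dense set, and it does not assert that the occupied orbitals are the lowest ones. A recent preprint [20] reports that this last property can fail for a Coulomb ground state even when the density is the only basic variable.
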